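\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\taub}{{\bar\tau}}
\newcommand{\Xb}{\bar X}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}

\title{Optimal Strong Approximation of BSDEs in a Domain\\
with Lipschitz Data}
\author{Claude}
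\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the backward Euler scheme, with time step $h$, for a BSDE
stopped when a diffusion leaves a finite intersection of $C^2$ domains.
We assume only that the coefficients and the boundary data are Lipschitz
and that each face is non-characteristic. For every $p\ge2$, the $L^p$
error is then $O(h^{1/2})$ up to the exit time and $O(h^{1/(2p)})$ on the
whole time interval. Both rates are optimal, and no method based on the
values of the Brownian motion on the grid can improve the second one.
The earlier bounds, $h^{1/2-\eps}$ and $h^{1/4}$ for $p=2$, required
boundary data with a Lipschitz gradient and ellipticity near the corners.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a $d'$-dimensional Brownian motion $W$, with augmented
filtration $(\Fc_t)_{t\ge0}$. Given an open set $\Oc\subset\R^d$ and a
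point $X_0\in\Oc$, consider the decoupled system
\begin{align}
X_t&=X_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\label{SDE}\\
Y_t&=g(\tau,X_\tau)+\int_t^T\one_{s<\tau}f(X_s,Y_s,Z_s)\,ds
     -\int_t^TZ_s\,dW_s,\label{BSDE}
\end{align}
where $Y$ is real valued and
$\tau:=\inf\{t\ge0:X_t\notin\Oc\}\wedge T$. Through the relations
$Y=u(\cdot,X)$ and $Z=(Du\,\sigma)(\cdot,X)$ on $[0,\tau)$, it represents
the solution of the Cauchy--Dirichlet problem
\begin{equation}\label{PDE}
\Lc u+f(\cdot,u,Du\,\sigma)=0\ \text{ in }[0,T)\times\Oc,\qquad
u=g\ \text{ on the parabolic boundary},
\end{equation}
with $\Lc u:=\partial_tu+Du\,b+\frac12\Tr[\sigma\sigma^\top D^2u]$.

Bouchard and Menozzi \cite{BM} adapted the scheme of \cite{BT,Zh} to this
system. Let $\Xb$ be the Euler scheme of $X$ on the grid
$\pi:=\{t_i=ih,\ i\le n\}$, $h:=T/n$, and let
$\taub:=\inf\{t\in\pi:\Xb_t\notin\Oc\}\wedge T$. Starting from
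$\bar Y_T:=g(\taub,\Xb_\taub)$, one computes
\begin{equation}\label{scheme}
\begin{split}
\bar Z_{t_i}&:=h^{-1}\E\big[\bar Y_{t_{i+1}}(W_{t_{i+1}}-W_{t_i})^\top
   \mid\Fc_{t_i}\big],\\
\bar Y_{t_i}&:=\E\big[\bar Y_{t_{i+1}}\mid\Fc_{t_i}\big]
   +\one_{t_i<\taub}\,h\,f(\Xb_{t_i},\bar Y_{t_i},\bar Z_{t_i}).
\end{split}
\end{equation}
Write $\phi(t):=\max\{s\in\pi:s\le t\}$. For $p\ge2$, the error up to a
stopping time $\vartheta\le T$ is
\[
\Err_p(h)_\vartheta:=\max_{i<n}\Big\|\sup_{t\in[t_i,t_{i+1}]}
\one_{t\le\vartheta}|Y_t-\bar Y_{t_i}|\Big\|_p
+\Big\|\Big(\int_0^\vartheta|Z_t-\bar Z_{\phi(t)}|^2dt\Big)^{1/2}\Big\|_p .
\]
The horizon $\vartheta=T$ gives the full strong error. The horizon
$\vartheta=\tau\wedge\taub$ gives a smaller quantity, which still dominates
$|u(0,X_0)-\bar Y_0|$.

When $\Oc=\R^d$, Lipschitz continuity of the data is enough for
$\Err_2(h)_T=O(h^{1/2})$, see \cite{BT,Zh}. In a piecewise smooth domain,
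Theorem 3.3 of \cite{BM} gives
\[
\Err_2(h)_{\tau\wedge\taub}=O(h^{1/2-\eps}),\qquad
\Err_2(h)_T=O(h^{1/4-\eps}),\qquad \eps>0 .
\]
Besides a non-characteristic boundary, that theorem requires ellipticity
near the corners, exterior sphere and interior cone conditions, and a
function $g$ of class $C^{1,2}$, or at least with a Lipschitz gradient.
Bouchard, Geiss and Gobet \cite{BGG} later proved that
$\E|\tau-\taub|=O(h^{1/2})$, and observed in their Remark 3.10 that this
removes the $\eps$ from the second bound. For linear uniformly elliptic
problems in smooth domains, Gobet and Menozzi \cite{GM} expanded
$\bar Y_0-Y_0$ at order $h^{1/2}$ when the data have H\"older continuous
gradients. Seifried and W\"urschmidt \cite{SW} treat unbounded horizons,
for drivers that do not depend on $Z$.

In this paper we prove that
\begin{equation}\label{intro main}
\Err_p(h)_{\tau\wedge\taub}\le C_p\,h^{1/2},\qquad
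\Err_p(h)_T\le C_p\,h^{1/(2p)},\qquad p\ge2,
\end{equation}
as soon as $b,\sigma,f,g$ are Lipschitz and the faces of $\Oc$ are
non-characteristic. The regularity asked of the data is thus the same as in
the whole space, and nothing more is required at the corners. We also show
that both rates are optimal, and that the scheme may fail to converge if
the non-characteristic condition is dropped.

For smooth $g$, the loss of $\eps$ is a matter of exit time estimates of
the kind obtained in \cite{BGG}. The main difficulty here is that $g$ is
only Lipschitz. The analysis in \cite{BM} rests on a uniform bound for
$Du$, which is then false: already for Brownian motion in a disc, a kink of
$g$ produces a logarithmic singularity of the normal derivative. We show
instead that the gradient \emph{along the path} has moments of all orders.
Near one face, the martingale part of $Du(\cdot,X)$ is controlled by its
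tangential components, because $\sigma^\top D^2u\,\sigma$ is symmetric and
its trace is given by the equation. Near a corner, we bound the extra
singularity in terms of the angle between the faces as seen by the noise.
We then show that $X$ rarely exits close to a corner unless this angle is
small.

The argument near one face is a variant of the classical comparison of
conjugate harmonic functions, in the martingale form used for Riesz
transforms by Gundy and Varopoulos \cite{GV}. For degenerate diffusions,
related gradient estimates have been obtained with Krylov's
quasiderivatives \cite{Kr,Zhou,DTW}. These are interior bounds which
deteriorate at the boundary, whereas we need integrability up to the exit
time.

Section \ref{sec not} sets out the assumptions and Section \ref{sec main}
states the results. Section \ref{sec scheme} reduces the error to an exit
time term and a regularity term, which are estimated in Sections
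\ref{sec exit} and \ref{sec reg}. The lower bounds are proved in Section
\ref{sec low}.

\section{Notations and assumptions}\label{sec not}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices,
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\E_\vartheta,\P_\vartheta$
for conditioning on $\Fc_\vartheta$. Gradients and $Z$ are row vectors. For
a process $U$ and stopping times $\alpha\le\beta$, we set
\[
|U|_{\alpha,\beta}:=\Big(\int_\alpha^\beta|U_s|^2ds\Big)^{1/2},\qquad
U^*:=\operatorname*{ess\,sup}_{t\le T}|U_t|,\qquad
\hat U_{t_i}:=\frac1h\,\E_{t_i}\int_{t_i}^{t_{i+1}}U_s\,ds,
\]
and $U_\phi$ stands for $(U_{\phi(t)})_{t\le T}$. We also use
\[
G_t:=g(t,X_t),\qquad \Lambda_t:=1+\sup_{s\le t}|X_s|,\qquad
I_q(\alpha,\beta):=\int_\alpha^\beta\Lambda_s^q\,ds .
\]

\subsection{The coefficients and the Euler scheme}

Our only assumption on the coefficients is the following.

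\medskip\noindent
\A{HL}: The functions $b,\sigma,f$ and $g$ are $L$-Lipschitz in all their
variables and bounded by $L$ at the origin, for some $L\ge1$.
\medskip

We extend $g$ to $\R\times\R^d$ by $g((t\vee0)\wedge T,x)$. The Euler scheme
is interpolated by $d\Xb_t=b(\Xb_{\phi(t)})dt+\sigma(\Xb_{\phi(t)})dW_t$.
Let $\tau_+:=\min\{t\in\pi:t\ge\tau\}$. The usual moment estimates give,
for $q\ge2$ and stopping times $\alpha\le\beta\le T$,
\begin{gather}
\E_\alpha\sup_{\alpha\le s\le\beta}|G_s-G_\alpha|^q
   \le C\,\E_\alpha I_q(\alpha,\beta),\label{G incr}\\
\|\Delta_0\|_q\le Ch^{1/2},\quad\text{where }
\Delta_0:=h^{1/2}+(X-\Xb)^*+|X-\Xb_\phi|_{0,T}+|X_{\tau_+}-X_\tau|.
\label{Delta0}
\end{gather}
The scheme \eqref{scheme} is well defined for $Lh<1$. As in \cite{BM},
martingale representation provides a square integrable process $\tilde Z$
and a continuous extension of $\bar Y$ such that
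\begin{equation}\label{Ybar}
\bar Y_t=g(\taub,\Xb_\taub)+\int_t^T\one_{s<\taub}
f(\Xb_{\phi(s)},\bar Y_{\phi(s)},\bar Z_{\phi(s)})\,ds
-\int_t^T\tilde Z_s\,dW_s
\end{equation}
and $\bar Z_{t_i}=h^{-1}\E_{t_i}\int_{t_i}^{t_{i+1}}\tilde Z_s\,ds$.

Two classical inequalities will be used repeatedly. The first is the a
priori estimate for BSDEs, see \cite{BDHPS}. Let $dU=-F\,ds+V\,dW$ on
$[\alpha,\beta]\subset[0,T]$, where $U$ may be vector valued,
$\sup|U|$ and $|V|_{\alpha,\beta}$ are in $L^2$, and
$|F|\le K(|U|+|V|)+R$. Then, for $p\ge2$,
\begin{equation}\label{apriori}
\E_\alpha\Big[\sup_{[\alpha,\beta]}|U|^p+|V|_{\alpha,\beta}^p\Big]
\le C_{p,K,T}\,\E_\alpha\big[|U_\beta|^p+|R|_{\alpha,\beta}^p\big].
\end{equation}
The second is the Garsia--Neveu lemma \cite[VI.99]{DM}. Let $A$ be
nondecreasing with $A_0=0$, and either continuous and adapted, or
predictable in discrete time. For a random variable $\Xi\ge0$ and $q\ge1$,
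\begin{equation}\label{GN}
\E_\vartheta[A_\infty-A_\vartheta]\le\E_\vartheta\Xi
\ \text{ for all stopping times }\vartheta
\quad\Longrightarrow\quad\|A_\infty\|_q\le q\|\Xi\|_q .
\end{equation}

\subsection{Assumptions on $\Oc$ and $\sigma$}\label{sec S}

\noindent
\A{D}: $\Oc=\bigcap_{\ell=1}^m\Oc^\ell$, where each $\Oc^\ell$ is a $C^2$
domain with compact boundary.

\medskip\noindent
\A{NC}: $\nu_\ell(x)\sigma(x)\ne0$ for every $\ell$ and every
$x\in\partial\Oc\cap\partial\Oc^\ell$, where $\nu_\ell$ is the inner unit
normal of $\Oc^\ell$.
\medskip

Condition \A{D} is \A{D1} of \cite{BM}, and \A{NC} follows from condition
\A{C} of that paper. The set $\Oc$ may be unbounded, its faces may be
tangent to each other, and $\sigma$ may have rank one everywhere.

It is convenient to put these assumptions in a quantitative form. Write
$\Oc^\ell=\{\delta_\ell>0\}$, where $\delta_\ell\in C^2(\R^d)$ is a
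truncation of the signed distance to $\partial\Oc^\ell$, see
\cite[Section 14.6]{GT}. Add $d$ independent components to $W$, which $f$
ignores, and replace $\sigma$ by the block matrix $(\sigma,\chi\,\mathrm{Id})$
with $\chi:=1\wedge\mathrm{dist}(\cdot,\Oc)$. This changes neither $X$ on
$[0,\tau]$ nor $\Xb$ on $[0,\taub]$, since they only use the values of
$\sigma$ in $\Oc$. Hence $\tau,\taub,Y,\bar Y$ are unchanged, $Z$ and
$\bar Z$ only acquire zero components, and the errors are unchanged. But now
$\nu_\ell\sigma\neq0$ on the whole compact set $\partial\Oc^\ell$. With
\[
\delta:=\min_{\ell\le m}\delta_\ell,\qquad e_\ell:=D\delta_\ell\,\sigma,
\]
and after increasing $L$, we are therefore in the following situation.

\medskip\noindent
\A{S}: $\Oc=\{\delta>0\}$. Each $\delta_\ell$ is $C^2$, with
$|\delta_\ell|+|D\delta_\ell|+|D^2\delta_\ell|\le L$ on $\R^d$ and
$D\delta_\ell(x)=0$ for $|x|\ge L$. For some $r_0\in(0,1]$, we have
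$\delta(X_0)\ge r_0$ and $|e_\ell|\ge1/L$ on $\{|\delta_\ell|\le r_0\}$.
\medskip

Under \A{HL} and \A{S}, the sets $\{|\delta_\ell|\le r_0\}$ lie in
$\{|x|\le L\}$, the functions $\Lc\delta_\ell$ are bounded, and the $e_\ell$
are Lipschitz and bounded by $2L^3$. From now on, $C$, $c$ and $h_0$ denote
positive constants that depend only on $L,r_0,T,m,d,d',|X_0|$ and on the
exponents under consideration.

\section{Main results}\label{sec main}

Set
\[
\theta:=\tau_+\wedge\taub,\qquad\theta':=\tau\vee\taub .
\]
The stopping time $\theta$ takes its values in $\pi$, and
$\tau\wedge\taub\le\theta\le\theta'$. The error is governed by the modulus
of regularity
\[
\Rc_p:=\max_{i<n}\Big\|\sup_{t\in[t_i,t_{i+1}]}|Y_t-Y_{t_i}|\Big\|_p
+\big\||Z-\hat Z_\phi|_{0,T}\big\|_p
\]
and by two random variables that measure the effect of replacing $\tau$
with $\taub$:
\[
\Jc_q:=\E_\theta I_q(\theta,\theta'),\qquad
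\Bc:=\E_\theta[G_\tau-G_\taub].
\]
Our first statement is a version of \cite[Proposition 3.1]{BM} in which no
derivative of $g$ appears.

\begin{Proposition}\label{prop scheme}
Assume \A{HL}. For $p\ge2$ and $h\le h_0$,
\begin{align*}
\Err_p(h)_\theta&\le C\big(h^{1/2}+\Rc_p+\|\Jc_2\|_p+\|\Bc\|_p\big),\\
\Err_p(h)_T&\le C\big(h^{1/2}+\Rc_p+\|\Jc_2\|_p+\|\Bc\|_p
   +(\E\Jc_p)^{1/p}\big).
\end{align*}
\end{Proposition}

The next theorem deals with the exit times.

\begin{Theorem}\label{thm exit}
Assume \A{HL} and \A{S}. For $p,q\ge2$ and $h\le h_0$,
\[
\|\Jc_q\|_p+\|\Bc\|_p\le Ch^{1/2}.
\]
\end{Theorem}

The bound on $\Jc_q$ is a weighted form of the estimates of \cite{BGG}. For
smooth $g$, it implies the bound on $\Bc$ by It\^o's formula. For Lipschitz
$g$, we deduce the bound on $\Bc$ from the following result, applied in
slightly larger domains.

\begin{Theorem}\label{thm reg}
Assume \A{HL} and \A{S}. For $p\ge2$,
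\[
\|Z^*\|_p\le C\qquad\text{and}\qquad\Rc_p\le Ch^{1/2}.
\]
\end{Theorem}

Together with the reduction of Section \ref{sec S}, these three statements
give our main theorem, and in particular \eqref{intro main}.

\begin{Theorem}\label{thm main}
Assume \A{HL}, \A{D} and \A{NC}. For every $p\ge2$ there are $C,h_0>0$ such
that, for $h\le h_0$,
\[
\Err_p(h)_{\tau_+\wedge\taub}\le C\,h^{1/2}\qquad\text{and}\qquad
\Err_p(h)_T\le C\,h^{1/(2p)} .
\]
\end{Theorem}

Both rates are attained in the simplest example.

\begin{Proposition}\label{prop low}
Let $d=d'=1$, $X=1+W$, $\Oc=(0,\infty)$, $f=0$ and $g(t,x)=x^+$. For
$p\ge2$ and $h$ small enough,
\[
\bar Y_0-Y_0\ge c\,h^{1/2}\qquad\text{and}\qquad
\big\||Z-Z'|_{0,T}\big\|_p\ge c\,h^{1/(2p)}
\]
for every process $Z'$ that is a measurable function of $t$ and
$(W_s)_{s\in\pi}$, in particular for $Z'=\bar Z_\phi$.
\end{Proposition}

\begin{Remark}
Condition \A{NC} cannot be dropped. Take $d=2$, $\sigma=0$,
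$b(x^1,x^2)=(-x^2,x^1)$, $X_0=(-2,0)$, $T=4$, $f=0$ and $g(t,x)=t$. Let
$\Oc$ be the complement of the closed disc with centre $(1,0)$ and radius
$1$. Then $X$ moves on the circle $\{|x|=2\}$ and touches the disc after
half a turn, so $Y_0=\tau<4$. On the other hand
$|\Xb_{t_i}|=2(1+h^2)^{i/2}$, so $\bar Y_0=\taub=4$ for every $h$.
\end{Remark}

\begin{Remark}
Through $r_0$, our constants depend on the distance from $X_0$ to
$\partial\Oc$. Some dependence of this kind is unavoidable in Theorem
\ref{thm reg}, since $Du$ need not be bounded.
\end{Remark}

\section{Error of the backward scheme: Proof of Proposition
\ref{prop scheme}}\label{sec scheme}

We begin by extending \eqref{apriori} to drivers that involve grid values.

\begin{Lemma}\label{lem stab}
Let $\alpha\le\beta$ be $\pi$-valued stopping times. Let
$dU=-F\,ds+V\,dW$ on $[\alpha,\beta]$, where
\[
|F|\le L\big(|U|+|V|+|U_\phi|+|\hat V_\phi|\big)+R
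\quad\text{on }[\alpha,\beta),
\]
and where $\sup_{[\alpha,\beta]}|U|$, $|V|_{\alpha,\beta}$ and
$|R|_{\alpha,\beta}$ are in $L^2$. Put
$\Xi:=|U_\beta|^2+|R|_{\alpha,\beta}^2$. For $h\le h_0$ and $p\ge2$,
\begin{gather}
\E_\alpha\big[|F|_{\alpha,\beta}^2+|U_\phi|_{\alpha,\beta}^2
+|\hat V_\phi|_{\alpha,\beta}^2\big]\le C\,\E_\alpha\Xi,\label{stab a}\\
\Big\|\sup_{[\alpha,\beta]}|U|+|V|_{\alpha,\beta}
+|\hat V_\phi|_{\alpha,\beta}\Big\|_p\le C\|\Xi^{1/2}\|_p.\label{stab b}
\end{gather}
\end{Lemma}

\begin{proof}
On $\{\alpha\le t_i<\beta\}$ we have
$U_{t_i}=\E_{t_i}[U_s+\int_{t_i}^sF_t\,dt]$ for $s\in[t_i,t_{i+1}]$. By
Jensen's inequality,
\[
h|U_{t_i}|^2\le2\E_{t_i}\int_{t_i}^{t_{i+1}}(|U|^2+h^2|F|^2)\,ds,\qquad
h|\hat V_{t_i}|^2\le\E_{t_i}\int_{t_i}^{t_{i+1}}|V|^2ds .
\]
For small $h$, the bound on $F$ then gives, with $C_1=C_1(L)\ge1$,
\begin{equation}\label{one step}
\E_{t_i}\int_{t_i}^{t_{i+1}}\big(|F|^2+|U_\phi|^2+|\hat V_\phi|^2\big)ds
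\le C_1\E_{t_i}\int_{t_i}^{t_{i+1}}\big(|U|^2+|V|^2+R^2\big)ds .
\end{equation}
Let $\lambda:=12C_1$ and suppose that $\lambda h\le1$. It\^o's formula and
$2UF\le\frac\lambda2|U|^2+\frac2\lambda|F|^2$ yield
\[
\E_\alpha\int_\alpha^\beta e^{\lambda s}
\Big(\frac\lambda2|U|^2+|V|^2\Big)ds
\le\E_\alpha\Big[e^{\lambda\beta}|U_\beta|^2
+\frac2\lambda\int_\alpha^\beta e^{\lambda s}|F|^2ds\Big].
\]
The weight varies by a factor less than $3$ on each step. By
\eqref{one step}, the last term is thus at most
$\frac12\E_\alpha\int_\alpha^\beta e^{\lambda s}(|U|^2+|V|^2+R^2)ds$.
Absorbing the terms in $U$ and $V$ and using \eqref{one step} again, we
obtain \eqref{stab a}.

Next, let $\alpha_i:=(t_i\vee\alpha)\wedge\beta$. The sequence
$A_i:=|U_\phi|^2_{\alpha,\alpha_i}+|\hat V_\phi|^2_{\alpha,\alpha_i}$ is
predictable, and \eqref{stab a} on $[\alpha_i,\beta]$ shows that
$\E_{t_i}[A_n-A_i]\le C\E_{t_i}\Xi$. By \eqref{GN},
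$\|A_n\|_{p/2}\le C\|\Xi\|_{p/2}$. Now \eqref{stab b} follows from
\eqref{apriori} with $R+L|U_\phi|+L|\hat V_\phi|$ in place of $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop scheme}]
Let $F$ and $\bar F$ be the integrands of the $ds$-integrals in
\eqref{BSDE} and \eqref{Ybar}. Both vanish after $\theta'$.

1. \emph{After $\theta$.} Lemma \ref{lem stab} applies on $[\theta,T]$ to
$(Y-G_\theta,Z)$ and to $(\bar Y-G_\theta,\tilde Z)$. In both cases
\[
R_s=C\one_{s<\theta'}\big(\Lambda_s+|X_s-\Xb_{\phi(s)}|\big),\qquad
|U_T|\le C\Delta_0+\sup_{\theta\le s\le\theta'}|G_s-G_\theta| .
\]
Here we used that $\theta=\tau_+$ when $\tau<\theta$. By \eqref{G incr},
$\E_\theta\Xi^{q/2}\le C(\Jc_q+\E_\theta\Delta_0^q)$ for $q\ge2$. Hence
\eqref{stab b} gives
\begin{equation}\label{after}
\Big\|\sup_{[\theta,T]}|Y-\bar Y|+|Z|_{\theta,T}
+|\bar Z_\phi|_{\theta,T}\Big\|_p\le C\big(h^{1/2}+(\E\Jc_p)^{1/p}\big).
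\end{equation}
Moreover $\E_\theta[\theta'-\theta]\le\Jc_2$, so that \eqref{stab a} and the
Cauchy--Schwarz inequality give
\[
\E_\theta\int_\theta^T(|F|+|\bar F|)\,ds
\le C\Jc_2^{1/2}(\Jc_2+\E_\theta\Delta_0^2)^{1/2}
\le C(\Jc_2+\E_\theta\Delta_0^2).
\]
Since
$Y_\theta-\bar Y_\theta=\Bc+\E_\theta[G_\taub-g(\taub,\Xb_\taub)]
+\E_\theta\int_\theta^T(F-\bar F)ds$, we conclude that
\begin{equation}\label{at theta}
\|Y_\theta-\bar Y_\theta\|_p\le C\big(h^{1/2}+\|\Jc_2\|_p+\|\Bc\|_p\big).
\end{equation}

2. \emph{Before $\theta$.} We apply the lemma on $[0,\theta]$ to
$U:=Y-\bar Y$ and $V:=Z-\tilde Z$, for which $\hat V=\hat Z-\bar Z$. After
$\tau$ we have $Y=G_\tau$ and $Z=0$, so we may take
\[
R=L\big(|X-\Xb_\phi|+|Y-Y_\phi|+|Z-\hat Z_\phi|\big)
+C\Lambda\one_{[\tau,\tau_+)} .
\]
Then $\||R|_{0,\theta}\|_p\le C(h^{1/2}+\Rc_p)$. Since
$\Err_p(h)_\theta\le\Rc_p+\|\sup_{[0,\theta]}|U|\|_p
+\||\hat V_\phi|_{0,\theta}\|_p$, the first assertion follows from
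\eqref{stab b} and \eqref{at theta}. Adding \eqref{after} to the same bounds
gives the second.
\end{proof}

\section{Effect of the discrete exit time: Proof of Theorem
\ref{thm exit}}\label{sec exit}

The first lemma collects barrier estimates, close to those of
\cite[Section 2]{BGG}. It is the only result of this section that is used in
the proof of Theorem \ref{thm reg}. It holds, with the same constants, for
any initial time and position of $X$.

\begin{Lemma}\label{lem barrier}
Assume \A{HL} and \A{S}. There is a constant $r_1\in(0,r_0/2]$ with the
following property. Let $0<\rho\le r_1$, let $\vartheta$ be a finite
stopping time, and put $y:=\delta_\ell(X_\vartheta)$ and
$\zeta:=\inf\{t\ge\vartheta:\delta_\ell(X_t)\notin(0,\rho)\}$. On
$\{0\le y\le\rho\}$, for stopping times $\zeta'\in[\vartheta,\zeta]$,
integers $j\ge1$, $s>0$ and $\beta>1/2$,
\begin{gather}
\E_\vartheta\delta_\ell(X_{\zeta'})\le2y,\qquad
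\E_\vartheta(\zeta-\vartheta)^j\le C\rho^{2j-1}y,\label{bar1}\\
\P_\vartheta(\zeta-\vartheta>s)\le Cys^{-1/2},\qquad
\E_\vartheta(\zeta-\vartheta)^\beta\le Cy,\label{bar2}
\end{gather}
with constants independent of $\rho$. Moreover, on $\{\vartheta\le\tau\}$
and for $q\ge0$,
\begin{equation}\label{bar3}
\P_\vartheta(\tau-\vartheta>s)\le C\delta(X_\vartheta)s^{-1/2},\qquad
\E_\vartheta I_q(\vartheta,\tau)\le C\Lambda_\vartheta^q\,\delta(X_\vartheta).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\psi:=\delta_\ell-\delta_\ell^2/(2\rho)$. On
$\{0\le\delta_\ell\le\rho\}$ we have
$\delta_\ell/2\le\psi\le\delta_\ell$ and, if $r_1$ is small enough,
\[
\Lc\psi=\Big(1-\frac{\delta_\ell}\rho\Big)\Lc\delta_\ell
-\frac{|e_\ell|^2}{2\rho}\le-\frac1{4L^2\rho}.
\]
It\^o's formula gives \eqref{bar1} for $j=1$. The case of general $j$
follows by induction from
$\E_\vartheta(\zeta-\vartheta)^{j+1}
=(j+1)\E_\vartheta\int_\vartheta^\zeta\E_t(\zeta-t)^j\,dt$.

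The tail bound in \eqref{bar2} is trivial if $\sqrt s\le y$, and follows
from Markov's inequality if $\sqrt s\ge\rho$. Otherwise, we use \eqref{bar1}
for the strip of width $\sqrt s$. The probability of leaving that strip
through the level $\sqrt s$ is at most $2y/\sqrt s$, and the probability of
staying in it for a time $s$ is at most $Cy/\sqrt s$. Integrating the tail
bound over $s\le1$, and using \eqref{bar1} on $\{\zeta-\vartheta>1\}$, gives
the bound on the moment of order $\beta$.

Since $\tau\le T$, \eqref{bar3} is immediate when
$\delta(X_\vartheta)\ge r_1$. Otherwise choose $\ell$ with
$y=\delta(X_\vartheta)$, and $\rho=r_1$. On $[\vartheta,\zeta]$ we have
$\Lambda\le\Lambda_\vartheta+L$. The event $\{\tau>\zeta\}$ forces
$\delta_\ell(X_\zeta)=r_1$, so its conditional probability is at most
$2y/r_1$. On this event $\E_\zeta\Lambda_T^q\le C\Lambda_\vartheta^q$. Thus
\eqref{bar3} follows from \eqref{bar1} and \eqref{bar2}.
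\end{proof}

Next we bound the depth to which $X$ can leave $\Oc$ before the scheme
stops. For the overshoot of $\Xb$ in a smooth domain, Gaussian bounds of
this type are due to Gobet and Menozzi \cite{GM}.

\begin{Lemma}\label{lem depth}
Assume \A{HL} and \A{S}, and let
$\Delta:=\Delta_0+\sup_{t\le\taub}\delta(X_t)^-$. Then
$\|\Delta\|_p\le Ch^{1/2}$ for $p\ge2$ and $h\le h_0$.
\end{Lemma}

\begin{proof}
By \eqref{Delta0}, it suffices to bound
$M:=\sup_{t\le\taub}\delta_\ell(\Xb_t)^-$ for a fixed $\ell$. Let $\Omega_0$
be the event that $|\Xb_{\phi(t)}|\le h^{-1/8}$ and
$|W_t-W_{\phi(t)}|\le h^{1/4}$ for all $t\le T$. Then
$\P(\Omega_0^c)=O(h^q)$ for every $q$. As $M\le L$, we may restrict attention
to $\Omega_0$.

Put $y_i:=\delta_\ell(\Xb_{t_i})$,
$B^i_t:=e_\ell(\Xb_{t_i})(W_t-W_{t_i})$ and
$E_i:=\{t_i<\taub,\ y_i\le r_0\}$. On $\Omega_0$, $\Xb$ moves by at most
$Ch^{1/8}$ in one step, so the steps with $y_i>r_0$ do not contribute to
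$M$. On $\Omega_0\cap E_i$ we have $|\Xb_{t_i}|\le L$, and Taylor's formula
gives
\[
|\delta_\ell(\Xb_t)-y_i-B^i_t|\le C_1\sqrt h,\qquad t\in[t_i,t_{i+1}].
\]
Let $H_i:=E_i\cap\{B^i_{t_{i+1}}\le-y_i-C_1\sqrt h\}$. On
$\Omega_0\cap H_i$ we have $\taub=t_{i+1}$, so these events are disjoint and
$\sum_i\P(H_i)\le1+n\P(\Omega_0^c)\le C$. The standard Gaussian tail
satisfies $\bar\Phi(a+z)\le e^{-z^2/2}\bar\Phi(a)$ for $a,z\ge0$. By the
reflection principle, for $z\ge0$,
\begin{align*}
\P\big(\Omega_0,\ M>(2C_1+z)\sqrt h\big)
&\le\sum_i\P\Big(E_i,\ \min_{[t_i,t_{i+1}]}B^i\le-y_i-(C_1+z)\sqrt h\Big)\\
&\le2e^{-cz^2}\sum_i\P(H_i)\le Ce^{-cz^2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exit}]
Let $c_0:=0$ and $c_j:=2^j\sqrt h$ for $1\le j\le J$, where $J$ is the
largest index with $c_J\le r_0/2$. Define
\[
\tau^j:=\inf\{t\ge0:\delta(X_t)\le-c_j\}\wedge T,\qquad
Y^j_t:=\E_tG_{\tau^j}=Y^j_0+\int_0^tZ^j_s\,dW_s .
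\]
The functions $\delta_\ell+c_j$ satisfy \A{S} with constants $(2L,r_0/2)$.
Hence \eqref{bar3} and Theorem \ref{thm reg}, with $f=0$, apply to $\tau^j$
and $Z^j$, uniformly in $j$ and $h$.

1. We claim that there are random variables $N_j$, with moments of all
orders bounded uniformly in $j$ and $h$, such that for every stopping time
$\vartheta$
\begin{equation}\label{key}
|Y^j_\vartheta-G_\vartheta|+\E_\vartheta I_q(\vartheta,\tau^j)
\le N_j\,(\delta(X_\vartheta)+c_j)\one_{\vartheta<T}
\quad\text{on }\{\vartheta\le\tau^j\}.
\end{equation}
Let $y:=\delta(X_\vartheta)+c_j$. The left-hand side vanishes if
$\vartheta=T$ or $y=0$, and its second term is covered by \eqref{bar3}. By
\eqref{bar3} again, $\P_\vartheta(\tau^j\le\vartheta+s)\ge1/2$ for $s:=Cy^2$
with $C$ large. Put $\vartheta':=\tau^j\wedge(\vartheta+s)$. On
$\{\tau^j\le\vartheta+s\}$ we have $Y^j_{\vartheta'}=G_{\vartheta'}$.
Therefore
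\[
\tfrac12|Y^j_\vartheta-G_\vartheta|^2
\le2\E_\vartheta|Y^j_{\vartheta'}-Y^j_\vartheta|^2
+2\E_\vartheta|G_{\vartheta'}-G_\vartheta|^2
\le Cy^2\,\E_\vartheta\big[((Z^j)^*+\Lambda_T)^2\big].
\]
This proves \eqref{key} with
$N_j:=C\Lambda_T^q+C\sup_t\big(\E_t[((Z^j)^*+\Lambda_T)^2]\big)^{1/2}$. The
moments of $N_j$ are bounded by Doob's inequality and Theorem \ref{thm reg}.

We shall use \eqref{key} at times $\vartheta$ which coincide with one of
$\tau_+,\taub,\tau^0,\dots,\tau^J$. At each of these times,
$\delta(X_\vartheta)\le L\Delta$ on $\{\vartheta<T\}$.

2. On $\{\taub<\tau\}\in\Fc_\theta$ we have $\theta=\taub$ and
$\theta'=\tau=\tau^0$. By \eqref{key}, $|\Bc|+\Jc_q\le LN_0\Delta$ on this
event, and Lemma \ref{lem depth} gives the required bound.

3. On $\{\tau\le\taub\}$ we have $\theta=\tau_+$, $\theta'=\taub$ and
$|G_\tau-G_\theta|\le C\Delta$. We cut $[\theta,\taub]$ at the stopping times
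$\vartheta_j:=(\tau^j\vee\theta)\wedge\taub$, noting that
$\vartheta_0=\theta$. For $j\ge1$, on the event
$\{\vartheta_{j-1}<\vartheta_j\}\in\Fc_{\vartheta_{j-1}}$, we have
$\vartheta_j\le\tau^j$ and $\tau^{j-1}<\taub$. The latter inequality implies
$\Delta\ge c_{j-1}\vee\sqrt h=c_j/2$. Since $Y^j$ is a martingale,
\[
\E_\theta[G_{\vartheta_j}-G_{\vartheta_{j-1}}]
=\E_\theta\big[(G-Y^j)_{\vartheta_j}-(G-Y^j)_{\vartheta_{j-1}}\big].
\]
Applying \eqref{key} at $\vartheta_{j-1}$ and $\vartheta_j$, we obtain
\[
\big|\E_\theta[G_{\vartheta_j}-G_{\vartheta_{j-1}}]\big|
+\E_\theta I_q(\vartheta_{j-1},\vartheta_j)
\le C\,\E_\theta\big[N_j\Delta\one_{2\Delta\ge c_j}\big]
\le\frac C{c_j}\,\E_\theta[N_j\Delta^2].
\]
By Lemma \ref{lem depth}, the right-hand side has $L^p$ norm at most
$C2^{-j}\sqrt h$, which we sum over $j$. Finally, $\vartheta_J<\taub$ implies
$\Delta\ge c_J\ge r_0/4$. Hence
$|G_\taub-G_{\vartheta_J}|+I_q(\vartheta_J,\taub)\le C\Lambda_T^q\Delta$,
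which is also $O(\sqrt h)$ in $L^p$.
\end{proof}

\section{Regularity of the BSDE: Proof of Theorem \ref{thm reg}}
\label{sec reg}

Throughout this section \A{HL} and \A{S} are in force, and we may assume that
$p\ge4$. We first record that the driver contributes little near the
boundary. For $\vartheta\le\tau$, apply \eqref{apriori} and \eqref{G incr} to
$Y-G_\vartheta$ on $[\vartheta,\tau]$. This gives
$\E_\vartheta|f(X,Y,Z)|^2_{\vartheta,\tau}\le C\E_\vartheta I_2(\vartheta,\tau)$.
By the Cauchy--Schwarz inequality and \eqref{bar3},
\begin{equation}\label{driver}
\E_\vartheta\int_\vartheta^\tau|f(X_s,Y_s,Z_s)|\,ds
\le C\Lambda_\vartheta^2\,\delta(X_\vartheta).
\end{equation}

\subsection{The related PDE in the regular case}

Let $\tau_\ell:=\inf\{t\ge0:\delta_\ell(X_t)\le0\}$. Until Section
\ref{sec regul} we add a qualitative assumption, on which the constants $C$
will not depend.

\medskip\noindent
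\A{R}: The functions $b,\sigma,f,\delta_\ell$ and $g:\R\times\R^d\to\R$ are
$C^\infty$, with bounded derivatives of all positive orders, and
$\sigma\sigma^\top$ is uniformly elliptic. Moreover $\P(\tau_\ell=T)=0$ and
$\P(\tau_\ell=\tau_k<\infty)=0$ for all $\ell$ and all $k\ne\ell$.
\medskip

Let $\Gamma_\ell:=\{\delta_\ell=0,\ \delta_k>0\text{ for all }k\ne\ell\}$.
Under \A{R}, almost surely, either $\tau=T$ and $X_T\in\Oc$, or
$\tau=\tau_\ell<T$ and $X_\tau\in\Gamma_\ell$ for exactly one $\ell$. Let
$u(t,x)$ be the initial value of $Y$ when the system starts from $x$ at
time $t$.

\begin{Lemma}\label{lem pde}
Under \A{R}, $u$ is a $C^\infty$ solution of \eqref{PDE} in
$[0,T)\times\Oc$. Its gradient has at most quadratic growth, and extends
continuously to $\{T\}\times\Oc$ and to each $[0,T)\times\Gamma_\ell$.
Moreover $Z_t=(Du\,\sigma)(t,X_t)\one_{t<\tau}$.
\end{Lemma}

\begin{proof}
Let $K$ denote constants that may depend on the bounds in \A{R}. It\^o's
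formula for $g$, \eqref{bar3} and \eqref{driver} give
$|Y_\vartheta-G_\vartheta|\le K\Lambda_\vartheta^2\delta(X_\vartheta)$ for
$\vartheta\le\tau$. Consider two solutions started from $(t,x)$ and $(t,x')$,
the second one marked by primes. At $\vartheta=\tau\wedge\tau'$, either
$\vartheta=T$ or one of $\delta(X_\vartheta),\delta(X'_\vartheta)$ vanishes.
Hence $|Y_\vartheta-Y'_\vartheta|\le
K(\Lambda_T+\Lambda'_T)^2|X_\vartheta-X'_\vartheta|$, and \eqref{apriori} on
$[t,\vartheta]$ gives
\[
|u(t,x)-u(t,x')|\le K(1+|x|+|x'|)^2|x-x'| .
\]
The identity $Y=u(\cdot,X)$ on $[0,\tau]$ and the joint continuity of $u$
follow from the Markov property in the usual way.

Now take a cylinder whose base is a smooth bounded subdomain of $\Oc$. By the
classical theory of uniformly parabolic equations
\cite[Chapters IV--V]{LSU}, \cite[Chapter XII]{Li}, the equation in
\eqref{PDE} has a smooth solution in this cylinder with the continuous
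boundary values $u$. This solution is smooth up to any relatively open part
of the lateral boundary, or of the open terminal face, on which these values
are smooth. By It\^o's formula and uniqueness for BSDEs, it coincides with
$u$. Choosing bases that contain a given point of $\Oc$, or that coincide
with $\Oc$ near a given point of $\Gamma_\ell$, proves the lemma.
\end{proof}

Let $w$ be any smooth solution of the equation in \eqref{PDE}, or of
$\Lc w=0$. Differentiating the equation and applying It\^o's formula, we see
that
\begin{equation}\label{adjoint}
\begin{gathered}
P:=Dw^\top(\cdot,X)\quad\text{and}\quad Q:=(D^2w\,\sigma)(\cdot,X)
\quad\text{satisfy}\\
dP=-\mu\,ds+Q\,dW,\qquad|\mu|\le C(1+|P|+|Q|).
\end{gathered}
\end{equation}
Only first derivatives of the coefficients enter $\mu$, and $D^2w$ enters
only through $Q$, because
$\frac12\Tr[\partial_i(\sigma\sigma^\top)D^2w]=\Tr[(\partial_i\sigma)^\top Q]$.
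Thus $C$ does not depend on \A{R}. Our task is to bound the terminal value
$Du(\tau,X_\tau)$ in $L^p$.

\subsection{Moments of the gradient near one face}

Fix $\ell$ and $r\in(0,r_1]$. The strip $S:=\{0<\delta_\ell<r\}$ is bounded
and has a smooth boundary. Let $X^x$ start from $x\in\bar S$ at time $0$, let
$\zeta^x$ be its exit time from $S$, and set
\[
v_\ell(t,x):=\E\,g(t+\zeta^x,X^x_{\zeta^x}),\qquad t\in\R .
\]
Then $\Lc v_\ell=0$ in $\R\times S$ and $v_\ell=g$ on $\R\times\partial S$.
Since $v_\ell-g$ is bounded, Schauder estimates show that the derivatives of
$v_\ell$ are continuous and bounded on $\R\times\bar S$, with bounds that
depend on \A{R}. There is no terminal time in this problem, so the definition
gives directly
\begin{equation}\label{dt v}
|\partial_tv_\ell|\le L .
\end{equation}

\begin{Proposition}\label{prop strip}
Assume \A{R}. There are constants $r\in(0,r_1]$ and $C$, independent of the
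bounds in \A{R}, such that
\begin{equation}\label{strip}
\Big\|\sup_{s\le\zeta^x}|Dv_\ell(t+s,X^x_s)|\Big\|_p\le C
\qquad\text{whenever }t\in\R,\ \delta_\ell(x)=r/2 .
\end{equation}
Consequently, $\big\|Dv_\ell(\tau,X_\tau)\one_{\tau=\tau_\ell<T}\big\|_p\le C$.
\end{Proposition}

\begin{proof}
In Steps 1 to 4 we drop the superscript $x$, and the constants do not depend
on $r$. Define $(P,Q)$ by \eqref{adjoint} with $w=v_\ell(t+\cdot,\cdot)$, and
put
\[
N:=\Big\|\sup_{[0,\zeta]}|P|\Big\|_p,\qquad H:=\big\||Q|_{0,\zeta}\big\|_p,
\qquad K:=1+r(N+H).
\]
These numbers are finite. We shall prove that $N+H\le CK$, which gives
\eqref{strip} once $r$ is small enough.

1. \emph{The time scale.} For every progressively measurable process $U$,
\begin{equation}\label{scale}
\Big\|\int_0^\zeta|U|\,ds\Big\|_p\le Cr\big\||U|_{0,\zeta}\big\|_p,\qquad
\big\||U|_{0,\zeta}\big\|_p\le Cr\Big\|\sup_{[0,\zeta]}|U|\Big\|_p .
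\end{equation}
Indeed, let $A$ be continuous, adapted and nondecreasing, with $A_0=0$ and
$A_\zeta-A_\vartheta\le(\zeta-\vartheta)^a\,\Xi$ for all $\vartheta\le\zeta$.
Let $1<q'<q$. By H\"older's inequality and \eqref{bar1},
\[
\E_\vartheta[A_\zeta-A_\vartheta]\le Cr^{2a}(\E_\vartheta\Xi^{q'})^{1/q'}
\le Cr^{2a}\,\E_\vartheta\sup_s(\E_s\Xi^{q'})^{1/q'} .
\]
Then \eqref{GN} and Doob's inequality give
$\|A_\zeta\|_q\le Cr^{2a}\|\Xi\|_q$. We apply this to $A=\int|U|\,ds$ with
$(a,q)=(1/2,p)$, and to $A=\int|U|^2ds$ with $(a,q)=(1,p/2)$.

2. \emph{Tangential components.} On $\{|\delta_\ell|\le r_0\}$ we have
$|D\delta_\ell|\ge c$. On this set, $\nu:=D\delta_\ell/|D\delta_\ell|$ and
the projection $\Pi:=\mathrm{Id}-\nu^\top\nu$ are therefore $C$-Lipschitz.
Extend $\Pi$ to a Lipschitz map on $\R^d$ and mollify it at scale $r$. The
result $\Pi_r$ satisfies
\[
|\Pi_r-\Pi|\le Cr,\qquad|D\Pi_r|\le C,\qquad|D^2\Pi_r|\le C/r .
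\]
By It\^o's formula, $U:=\Pi_r(X)P$ satisfies
$dU=\mu'ds+(\Pi(X)Q+Q')\,dW$, where
\[
|\mu'|\le C(1+r^{-1}|P|+|Q|),\qquad|Q'|\le C(|P|+r|Q|).
\]
By \eqref{scale}, both $\int_0^\zeta|\mu'|ds$ and $|Q'|_{0,\zeta}$ have $L^p$
norm at most $CK$. On $\partial S$ the tangential derivatives of $v_\ell$ are
those of $g$, so $|U_\zeta|\le L+Cr|P_\zeta|$ and $\|U_\zeta\|_p\le CK$.
Taking expectations gives $|U_0|\le CK$. The stochastic integral over
$[0,\zeta]$ equals $U_\zeta-U_0-\int_0^\zeta\mu'ds$, so its $L^p$ norm is at
most $CK$. By the Burkholder--Davis--Gundy (BDG) inequalities,
\begin{equation}\label{tangential}
|\Pi(x)P_0|+\big\||\Pi(X)Q|_{0,\zeta}\big\|_p\le CK .
\end{equation}

3. \emph{The normal component of $Q$.} Consider the row vectors
$\xi:=\nu\sigma$ and $\kappa:=\nu Q$ along the path. Then $|\xi|\ge L^{-2}$
and
\[
\sigma^\top D^2v_\ell\,\sigma=\sigma^\top Q=\sigma^\top\Pi Q+\xi^\top\kappa .
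\]
The left-hand side is symmetric, with trace
$-2(\partial_tv_\ell+Dv_\ell\,b)$. In view of \eqref{dt v}, both the trace
and the antisymmetric part of $\xi^\top\kappa$ are bounded by
$C(1+|P|+|\Pi Q|)$. Lagrange's identity
\[
|\xi|^2|\kappa|^2=(\Tr[\xi^\top\kappa])^2
+\tfrac12|\xi^\top\kappa-\kappa^\top\xi|^2
\]
then shows that $|Q|\le C(1+|P|+|\Pi Q|)$. By \eqref{scale} and
\eqref{tangential}, $H\le CK$. Going back to \eqref{adjoint}, we deduce that
\begin{equation}\label{osc}
\Big\|\sup_{[0,\zeta]}|P-P_0|\Big\|_p\le CK .
\end{equation}

4. \emph{The normal component of $P_0$.} Let $V:=P^\top\sigma(X)$. Since
$g(t+\zeta,X_\zeta)=v_\ell(t,x)+\int_0^\zeta V\,dW$,
\[
\E|V|^2_{0,\zeta}\le\E|g(t+\zeta,X_\zeta)-g(t,x)|^2\le Cr^2 .
\]
As $\delta_\ell(x)=r/2$, we also have
$r^2/4=\E|\delta_\ell(X_\zeta)-\delta_\ell(x)|^2\le C\,\E\zeta+Cr^4$. Thus
$\E\zeta\ge cr^2$ for small $r$. Moreover
$\|\sup_{[0,\zeta]}|X-x|\|_4\le Cr$, so \eqref{osc} gives
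$\|\sup_{[0,\zeta]}|V-V_0|\|_4\le CK$. Since $\|\zeta\|_2\le Cr^2$,
\[
cr^2|V_0|^2\le|V_0|^2\,\E\zeta\le2\E|V|_{0,\zeta}^2
+2\E\Big[\zeta\sup_{[0,\zeta]}|V-V_0|^2\Big]\le Cr^2K^2 .
\]
Now $V_0=(\Pi P_0)^\top\sigma+(\nu P_0)\,\nu\sigma$ at the point $x$, and
$|\nu\sigma|\ge L^{-2}$. With \eqref{tangential}, this gives $|P_0|\le CK$.
By \eqref{osc}, $N\le CK$. This proves \eqref{strip}, and we fix $r$
accordingly.

5. We return to the process started from $X_0$, for which
$\delta_\ell(X_0)>r$. Let $\beta_0:=0$, let $\alpha_j$ be the first time
after $\beta_{j-1}$ at which $\delta_\ell(X)=r/2$, and let $\beta_j$ be the
first exit time from $S$ after $\alpha_j$. On $\{\tau=\tau_\ell<T\}$, we have
$\tau=\beta_j$ for some $j$ with $\alpha_j<\tau$. The strong Markov property
and \eqref{strip} give
\[
\E\big[|Dv_\ell(\tau,X_\tau)|^p\one_{\tau=\tau_\ell<T}\big]
\le C\sum_{j\ge1}\P(\alpha_j<\tau).
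\]
The sum is at most one plus the expected number of upcrossings of $[r/2,r]$
by $\delta_\ell(X)$ before $T$. It is bounded by $C$, since $\delta_\ell(X)$
is an It\^o process with bounded coefficients.
\end{proof}

\subsection{The corners and the terminal time}

We now compare $u$ with $v_\ell$ on $\Gamma_\ell$. Put $\gamma:=1/(100p)$,
$a_0:=4L^4$ and
\[
\omega_{\ell k}(x):=\min_{a\in[1/a_0,\,a_0]}|e_k(x)-a\,e_\ell(x)| .
\]
This bounded Lipschitz function measures the angle between the faces $\ell$
and $k$ as seen by the noise.

\begin{Lemma}\label{lem corner}
Assume \A{R}. For $t<T$ and $x\in\Gamma_\ell$,
\[
|Du(t,x)-Dv_\ell(t,x)|\le C\Big(1+(T-t)^{-\gamma/2}
+\sum_{k\ne\ell}\omega_{\ell k}(x)\,\delta_k(x)^{-2\gamma}\Big).
\]
\end{Lemma}

\begin{proof}
Start $X$ at time $t$ from a point $x'\in\Oc\cap S$ close to $x$. Let
$y:=\delta_\ell(x')$, let $\zeta$ be the exit time from $S$, and put
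$\vartheta:=\zeta\wedge\tau$. Then
\[
(u-v_\ell)(t,x')=\E\int_t^\tau f(X_s,Y_s,Z_s)\,ds+\E[G_\tau-G_\vartheta]
+\E(g-v_\ell)(\vartheta,X_\vartheta).
\]
The first term is bounded by $Cy$, by \eqref{driver}. So is the second,
because $\vartheta<\tau$ forces $\delta_\ell(X_\zeta)=r$, which has
probability at most $2y/r$. For $z\in\bar S$, Jensen's inequality and
\eqref{bar2} with $\beta=1/(2-2\gamma)$ give
\[
|g-v_\ell|(s,z)\le C\,\E\big[\zeta^z+(\zeta^z)^{1/2}\big]
\le C\delta_\ell(z)^{1-\gamma}.
\]
As $g=v_\ell$ on $\partial S$, it remains to bound the expectation of
$\delta_\ell(X_\vartheta)^{1-\gamma}$ on $\{\tau<\zeta\}$. On this event,
either $\vartheta=T<\zeta$, or $\delta_k(X_\vartheta)=0$ for some $k\ne\ell$.

1. Let $s:=T-t$. We have $z^{1-\gamma}\le s^{-\gamma/2}z+s^{(1-\gamma)/2}$
for all $z\ge0$. By \eqref{bar1} and \eqref{bar2},
\[
\E\big[\delta_\ell(X_\vartheta)^{1-\gamma}\one_{\vartheta=T<\zeta}\big]
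\le Cy\,s^{-\gamma/2}.
\]

2. Fix $k\ne\ell$, let $a$ attain the minimum in $\omega_{\ell k}(x')$, and
put $\psi:=a\delta_\ell-\delta_k$. For $x'$ close to $x$ we have
$\psi(x')\le-\delta_k(x)/2$. Write
\[
\psi(X_\vartheta)-\psi(x')=M_1+M_2,\qquad
M_1:=(ae_\ell-e_k)(x')\,(W_\vartheta-W_t).
\]
On $\{\delta_k(X_\vartheta)=0\}$ we have
$M_1+M_2\ge a\delta_\ell(X_\vartheta)+\delta_k(x)/2$. If $|M_1|\ge|M_2|$,
this implies $\delta_\ell(X_\vartheta)\le C|M_1|$ and
$|M_1|\ge\delta_k(x)/4$. Otherwise it implies
$\delta_\ell(X_\vartheta)\le C|M_2|$. In both cases,
\[
\delta_\ell(X_\vartheta)^{1-\gamma}\one_{\delta_k(X_\vartheta)=0}
\le C\delta_k(x)^{-2\gamma}|M_1|^{1+\gamma}+C|M_2|^{1-\gamma}.
\]
By BDG and \eqref{bar2},
\[
\E|M_1|^{1+\gamma}\le C\omega_{\ell k}(x')^{1+\gamma}\,
\E(\zeta-t)^{(1+\gamma)/2}\le C\omega_{\ell k}(x')\,y .
\]
The remainder $M_2$ is the sum of a Lebesgue integral with bounded integrand
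and a stochastic integral with integrand bounded by $C|X_s-x'|$. For
continuous martingales, BDG holds with every positive exponent. Therefore
\[
\E|M_2|^{1-\gamma}\le C\,\E\Big[(\zeta-t)^{1-\gamma}
+\sup_{[t,\zeta]}|X-x'|^{2-2\gamma}\Big]
\le C\,\E\big[(\zeta-t)^{1-\gamma}+(\zeta-t)^{2-2\gamma}\big]\le Cy .
\]

We divide all these bounds by $y$ and let $x'\to x$ along the inner normal.
This bounds the normal derivative of $u-v_\ell$ at $(t,x)$. Its tangential
derivatives vanish, because $u=v_\ell=g$ on $\Gamma_\ell$.
\end{proof}

Without ellipticity, $X$ may well exit very close to a corner. The next lemma
says that this is unlikely unless $\omega_{\ell k}$ is small, which is
exactly what Lemma \ref{lem corner} requires. We have not tried to optimize
the exponents.

\begin{Lemma}\label{lem anti}
For $\eps\in(0,1)$, every $\ell$ and every $k\ne\ell$,
\begin{gather}
\P\big(\tau=\tau_\ell,\ T-\eps^{3/2}\le\tau<T\big)\le C\eps^{1/30},
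\label{anti1}\\
\P\big(\tau=\tau_\ell<T,\ \delta_k(X_\tau)\le\eps,\
\omega_{\ell k}(X_\tau)\ge\eps^{1/12}\big)\le C\eps^{1/30}.\label{anti2}
\end{gather}
\end{Lemma}

\begin{proof}
We may assume that $\eps$ is small. Put $\rho:=\eps^{2/3}$ and
$s:=\eps^{7/6}$, and let $\alpha$ be the first time at which
$\delta_\ell(X)=\rho$. Since $\delta_\ell(X_0)\ge r_0>\rho$, both events are
contained in $\{\alpha<\tau\}$. We work on this set, conditionally on
$\Fc_\alpha$. Write $B_t:=W_{\alpha+t}-W_\alpha$,
$\bar e_j:=e_j(X_\alpha)$ and
\[
\delta_j(X_{\alpha+t})=\delta_j(X_\alpha)+\bar e_jB_t+R_j(t),\qquad j\le m .
\]
As $|X_\alpha|\le L$ and $e_j$ is Lipschitz,
$\E_\alpha\sup_{t\le s}|R_j(t)|^2\le Cs^2$. Let $H$ and $H'$ be the hitting
times of $-\rho+\eps$ and $-\rho-\eps$ by $\bar e_\ell B$. Consider the
conditions
\begin{enumerate}
\item[(i)] $\sup_{t\le s}|R_j(t)|\le\eps$ for all $j$;
\item[(ii)] $\sup_{t\le s}(|B_t|+|X_{\alpha+t}-X_\alpha|)\le\eps^{11/20}$;
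\item[(iii)] $H'\le s$ and $H'-H\le\eps^{3/2}$;
\item[(iv)] $\sup_{t\le\eps^{3/2}}|B_{H+t}-B_H|\le\eps^{7/10}$.
\end{enumerate}
By Chebyshev's inequality and the law of Brownian hitting times, they fail
with conditional probabilities at most $C\eps^{1/3}$, $C\eps^{1/15}$,
$C\eps^{1/12}$ and $C\eps^{1/10}$ respectively. We may thus intersect both
events with (i)--(iv). By (i) and (iii), the time $t':=\tau_\ell-\alpha$ then
belongs to $[H,H']$.

On the event in \eqref{anti1}, it follows that
$|H-(T-\alpha)|\le2\eps^{3/2}$. The conditional density of $H$ is bounded by
$C\rho^{-2}$, so this has probability at most $C\eps^{1/6}$.

For \eqref{anti2}, decompose $\bar e_k=a\bar e_\ell+e^\perp$ with $e^\perp$
orthogonal to $\bar e_\ell$. Both $a$ and $e^\perp$ are
$\Fc_\alpha$-measurable, and $|a|\le a_0$. By (i),
$|\bar e_\ell B_{t'}+\rho|\le\eps$, whence
\begin{equation}\label{gap}
\big|\delta_k(X_{\tau_\ell})
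-\big(\delta_k(X_\alpha)-a\rho+e^\perp B_{t'}\big)\big|\le C\eps .
\end{equation}

Suppose first that $|e^\perp|\ge\eps^{1/6}$. By \eqref{gap} and (iv), the
inequalities $0\le\delta_k(X_{\tau_\ell})\le\eps$ confine
$e^\perp B_H/|e^\perp|$ to an $\Fc_\alpha$-measurable interval of length
$C\eps^{7/10}$. Conditionally, $e^\perp B$ is independent of
$\bar e_\ell B$, so this variable has the Cauchy law with scale
$(\rho-\eps)/|\bar e_\ell|\ge c\rho$. The probability is therefore at most
$C\eps^{7/10}/\rho=C\eps^{1/30}$.

Suppose now that $|e^\perp|<\eps^{1/6}$. We show that the event in
\eqref{anti2} is then incompatible with (i)--(iv). On this event, (ii) gives
$0<\delta_k(X_\alpha)\le r_0$. Hence $|\bar e_k|\ge1/L$ and $|a|\ge1/a_0$. If
$a>0$, then
\[
\omega_{\ell k}(X_\tau)\le|e^\perp|+C\eps^{11/20}<\eps^{1/12}.
\]
If $a<0$, then \eqref{gap} and (ii) give
\[
\delta_k(X_\tau)\ge a_0^{-1}\eps^{2/3}-\eps^{43/60}-C\eps>\eps .
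\]
Either conclusion contradicts the definition of the event.
\end{proof}

\subsection{Conclusion in the regular case}

\begin{Proposition}\label{prop regular}
Theorem \ref{thm reg} holds under the additional assumption \A{R}, with
constants that do not depend on the bounds in \A{R}.
\end{Proposition}

\begin{proof}
1. We first show that $\|Du(\tau,X_\tau)\|_p\le C$. On $\{\tau=T\}$ this
gradient equals $Dg(T,X_T)$. On $\{\tau=\tau_\ell<T\}$ we use Proposition
\ref{prop strip} and Lemma \ref{lem corner}, so it suffices to bound the two
singular terms of that lemma.

By \eqref{anti1}, $\P(T-s\le\tau<T)\le Cs^{1/45}$. Since $\gamma p/2=1/200$,
the variable $(T-\tau)^{-\gamma/2}\one_{\tau<T}$ is bounded in $L^p$. Next,
let $\eps=2^{-i}$, $i\ge1$, and suppose that
$\eps/2<\delta_k(X_\tau)\le\eps$. If $\omega_{\ell k}(X_\tau)<\eps^{1/12}$,
then $(\omega_{\ell k}\delta_k^{-2\gamma})(X_\tau)\le C$, since
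$2\gamma\le1/12$. The opposite case is covered by \eqref{anti2}. As
$2\gamma p=1/50$,
\[
\E\big[(\omega_{\ell k}\delta_k^{-2\gamma})^p(X_\tau)
\one_{\tau=\tau_\ell<T}\big]\le C+C\sum_{i\ge1}2^{i/50}\,2^{-i/30}\le C .
\]

2. Define $(P,Q)$ by \eqref{adjoint} with $w=u$, and stop $P$ at $\tau$. We
apply \eqref{apriori} up to localizing times that increase to $\tau$, and
pass to the limit with the help of Lemma \ref{lem pde}. This gives
\[
\|P^*\|_p+\big\||Q|_{0,\tau}\big\|_p\le C(1+\|P_\tau\|_p)\le C .
\]
Since $p\ge4$ was arbitrary, this holds for all exponents. As
$Z^*\le CP^*\Lambda_T$, we obtain $\|Z^*\|_p\le C$. The bound on the first
term of $\Rc_p$ follows from BDG and \eqref{apriori}.

3. It remains to bound the second term of $\Rc_p$. As in the whole space
\cite{MZ,Zh}, we use that $P$ is a semimartingale. We have
\[
|Z_t-Z_{\phi(t)}|\le C\Lambda_T|P_t-P_{\phi(t)}|+CP^*|X_t-X_{\phi(t)}|
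+CP^*\Lambda_T\one_{\phi(t)<\tau\le t}.
\]
The indicator is supported on a time interval of length at most $h$. For
$U\in\{P,X\}$,
\[
|U-U_\phi|_{0,T}^2=\int_0^h\sum_{i<n}|U_{t_i+s}-U_{t_i}|^2\,ds .
\]
The martingale part of $U$ and the total variation of its drift have bounded
moments of all orders. By Burkholder's inequality for discrete martingales,
so does the sum above, uniformly in $s$. H\"older's inequality now gives
$\||Z-Z_\phi|_{0,T}\|_p\le C\sqrt h$. Finally,
$h|\hat Z_{t_i}-Z_{t_i}|^2\le\E_{t_i}|Z-Z_\phi|^2_{t_i,t_{i+1}}$, so
\eqref{GN} gives the same bound for $|\hat Z_\phi-Z_\phi|_{0,T}$.
\end{proof}

\subsection{Regularization: the general case}\label{sec regul}

As in \cite[Section 6.4]{BM}, we conclude by approximation. For small
$\eta>0$, mollify $b,\sigma,f,g$ and the $\delta_\ell$ at scale $\eta$. Add
the noise $\eta\,dW'$ to the forward equation, where $W'$ is an independent
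$d$-dimensional Brownian motion, and let $X^\eta$ be the resulting diffusion.
Then $\|(X^\eta-X)^*\|_q\to0$ for every $q$.

Let $\delta^\eta_\ell$ be the mollification of $\delta_\ell$ plus a constant
$\kappa_\ell\in(0,\eta)$. On each path, the time at which
$\delta^\eta_\ell(X^\eta)$ first vanishes is strictly increasing in
$\kappa_\ell$, as long as it is finite. It therefore takes a given finite
value for at most one $\kappa_\ell$. By Fubini's theorem, the last
requirement of \A{R} holds for almost every $(\kappa_1,\dots,\kappa_m)$, and
we fix such a choice. For small $\eta$, the new data satisfy \A{R}, as well
as \A{HL} and \A{S} with constants $(2L,r_0/2)$. Proposition
\ref{prop regular} applies to the corresponding solution $(Y^\eta,Z^\eta)$,
uniformly in $\eta$.

Let $\tau^\eta$ be the new exit time. Applying \eqref{bar3} with $q=0$ to
both processes at the time $\tau\wedge\tau^\eta$, we get
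\[
\E|\tau-\tau^\eta|\le C\big(\eta+\E(X^\eta-X)^*\big)\longrightarrow0 .
\]
Consequently the terminal values converge in $L^2$. The drivers, evaluated at
$(Y,Z)$ and multiplied by the respective indicators, converge in
$L^2(dt\otimes d\P)$. By \eqref{apriori},
\[
\|(Y^\eta-Y)^*\|_2+\big\||Z^\eta-(Z,0)|_{0,T}\big\|_2\longrightarrow0 ,
\]
and then $\hat Z^\eta_\phi\to(\hat Z_\phi,0)$ in $L^2(dt\otimes d\P)$ as
well. Along a subsequence, $Z^\eta\to(Z,0)$ almost everywhere, so that
$Z^*\le\liminf(Z^\eta)^*$ almost surely. Fatou's lemma transfers both bounds
to $(Y,Z)$. This proves Theorem \ref{thm reg}.\qed

\section{Optimality of the rates: Proof of Proposition \ref{prop low}}
\label{sec low}

In this example $\Xb=X$, $Y_t=X_{t\wedge\tau}$ and $Z_t=\one_{t<\tau}$. Let
$\alpha$ be the hitting time of $\sqrt h$ by $X$. For $i\ge1$ such that
$t_{i+1}\le T/2$, set
\[
A_i:=\big\{t_{i-1}<\alpha\le t_i,\
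\tfrac12\sqrt h\le X\le2\sqrt h\text{ on }[\alpha,t_i]\big\}\in\Fc_{t_i}.
\]
These events are disjoint, and $\tau\wedge\taub>t_i$ on $A_i$. By the strong
Markov property and scaling, $\sum_i\P(A_i)\ge c\,\P(\alpha\le T/4)\ge c$ for
small $h$.

1. Given $A_i$, the event $\{X_{t_{i+1}}\le-\sqrt h\}$ has probability at
least $c$, and it implies $\taub=t_{i+1}$. Since $\E X_\taub=1=Y_0$,
\[
\bar Y_0-Y_0=\E(X_\taub)^+-\E X_\taub=\E(X_\taub)^-\ge c\sqrt h .
\]

2. Let
$E_i:=A_i\cap\{\sqrt h\le X_{t_{i+1}}\le2\sqrt h,\
X>0\text{ on }[t_{i+1},T]\}$. By the reflection principle,
$\P(E_i)\ge c\sqrt h\,\P(A_i)$. Let $\mathcal G_i$ be the $\sigma$-field
generated by the $X_s$ with $s\notin(t_i,t_{i+1})$. Both $E_i$ and $Z'$ are
$\mathcal G_i$-measurable. On $E_i$, conditionally on $\mathcal G_i$, the
Brownian bridge on $[t_i,t_{i+1}]$ hits $0$ with probability
\[
\exp(-2X_{t_i}X_{t_{i+1}}/h)\in[e^{-8},e^{-1}].
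\]
If it does, then $Z=0$ on $[T/2,T)$, and otherwise $Z=1$ on this interval.
Hence $\E[|Z-Z'|^2_{0,T}\mid\mathcal G_i]\ge c$ on $E_i$. By Jensen's
inequality,
\[
\E|Z-Z'|_{0,T}^p\ge c\sum_i\P(E_i)\ge c\sqrt h ,
\]
which is the second assertion.\qed

\end{document}
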